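\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb P}
\newcommand{\cc}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ndeg}{\overline{\deg}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\overline{E}}
\newcommand{\LQ}{LQ_{-e}(W)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Sharp bounds for Lagrangian Quot schemes]{Sharp bounds for the irreducibility of Lagrangian Quot schemes over a curve}
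\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a symplectic bundle of rank $2n$ over a smooth complex projective curve of genus $g\ge1$. We give an explicit bound on $e$, in terms of the Harder--Narasimhan slopes of $W$, beyond which the Lagrangian Quot scheme $\LQ$ is an integral local complete intersection of the expected dimension. For semistable $W$ of degree zero the bound is $e>gn(n+1)/2$, and for the open locus of subbundles it is $e\ge n(g+1)$. For $n\ge2$, both are optimal on every curve. We also find the exact threshold for a large class of unstable bundles.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge1$ and a line bundle $L$ of degree $\ell$. Let $W$ be a bundle of rank $2n$ with a symplectic form $\omega\colon\wedge^2W\to L$. Its \textsl{Lagrangian subsheaves} are those of rank $n$ on which $\omega$ vanishes. The Lagrangian subsheaves of degree $-e$ form the \textsl{Lagrangian Quot scheme} $\LQ$, which is the subscheme of the usual Quot scheme where $\omega$ vanishes on the universal subsheaf. The subbundles form an open subscheme $\LQ^\circ$.

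Cheong, Choe and Hitching established the following symplectic counterpart of a theorem of Popa and Roth \cite[Theorem 6.4]{PR}.

\begin{theorem}[{\cite[Theorem 4.1]{CCH}}]\label{old}
There is an integer $e(W)$ with the following property. For $e\ge e(W)$, the scheme $\LQ$ is irreducible and generically smooth of the expected dimension. Its general member is a subbundle, and is stable if $g\ge2$.
\end{theorem}

Their proof gives no value for $e(W)$, and they ask for a small effective bound valid for all semistable $W$. The purpose of this paper is to give sharp bounds, for semistable and unstable bundles alike. Write the Harder--Narasimhan slopes of $W$, repeated according to rank, as $\frac\ell2\pm\mu_i$ with $\mu_1\ge\dots\ge\mu_n\ge0$. Let $n_+$ be the number of nonzero $\mu_i$, and put
\begin{equation}\label{rho}
\mu=\max\{1,\mu_1\},\qquad \rho=\binom{n-n_++1}{2}+n\sum_{i=1}^{n_+}\max\{1,\mu_i\}.
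\end{equation}
We prove (Theorem \ref{main}) that all the conclusions of Theorem \ref{old} hold, and that $\LQ$ is an integral local complete intersection, as soon as
\[ e+\frac{n\ell}2\ >\ \frac{n(n+1)}2(g-1)+\rho . \]
For semistable $W$ the right side is $gn(n+1)/2$. For $n\ge2$, the open part $\LQ^\circ$ is already integral of the expected dimension in the range
\[ e+\frac{n\ell}2\ \ge\ n(g+\mu) \]
(Theorem \ref{sat}). In particular, the scheme of degree $e$ maps from $C$ to the Lagrangian Grassmannian $\LG(n,2n)$ is integral for $e\ge n(g+1)$.

The first bound gives the least possible value of $e(W)$ for the trivial bundle, and for \emph{every} $W$ with $\mu_n\ge1$. For $\ell$ even it is attained in every Harder--Narasimhan type with integer slopes. The second bound is attained by the trivial bundle and by arbitrarily unstable bundles (Proposition \ref{sharp}). We do not claim optimality when some $\mu_i$ lies in $(0,1)$, or when $\ell$ is odd and $\mu_n=0$. We do not treat genus zero.

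Among related results, \cite{CCH2} gives an orthogonal version of Theorem \ref{old}, and \cite{GS} proves normality of ordinary Quot schemes of large degree. Pasquier and Perrin \cite{PP} obtain explicit irreducibility bounds for maps from an elliptic curve to several homogeneous spaces, including the quadric $\LG(2,4)$. Lehmann, Riedl and Tanimoto \cite{LRT} use Harder--Narasimhan filtrations to study non-free sections of general Fano fibrations of large degree.

The proof has three parts. In \S\ref{estimates} we bound the dimension of the obstructed locus, by attaching a canonical isotropic flag to each of its points and applying Clifford's theorem. In \S\ref{extensions} we use the principal parts of \cite[\S3]{CCH} to find a compactification which is connected in codimension one. These two facts give irreducibility, except in a single degree for a few special bundles, where the scheme can be singular along a divisor. That case is settled in \S\ref{borderline} by letting the poles of a principal part collide, which leads to a problem on symmetric matrices of polynomials.

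\subsection*{Notation}
We put $N_k=k(k+1)/2$, $N=N_n$ and $x^+=\max\{x,0\}$. For a bundle $V$, we write
\[ V^\vee=V^*\otimes L,\qquad S(V)=L\otimes\Sym^2V^*,\qquad \ndeg V=\deg V-\tfrac\ell2\rk V . \]
The \textsl{weights} of $V$ are its Harder--Narasimhan (HN) slopes minus $\ell/2$, repeated according to rank. Their sum is $\ndeg V$. The HN steps with weights $>c$ and $\ge c$ are $V^{>c}$ and $V^{\ge c}$. The saturation of $E\subset W$ is $\bE$. Finally,
\[ \eps=e+\tfrac{n\ell}2,\qquad Q_\eps=\LQ,\qquad Q_\eps^\circ=\LQ^\circ . \]
The expected dimension is $\chi(\eps)=(n+1)\eps-N(g-1)$, which equals $\chi(S(E))$ for $E\in Q_\eps$.

\section{Lagrangian Quot schemes}

This section collects the bounds on sections and the local facts that we need.

\subsection{Clifford bounds}
The HN filtration of a symplectic bundle $V$ is self-dual. Hence for $c\ge0$ the step $V^{>c}$ is isotropic, with orthogonal complement $V^{\ge-c}$. If $A\subset V$ is an isotropic subbundle, then $A^\perp/A$ is again symplectic. Set
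\[ f(\sigma)=\max\{0,\ \tfrac\sigma2+1,\ \sigma+1-g\}. \]
This function is convex, has slopes between $0$ and $1$, and equals $\frac\sigma2+1$ on $[-2,2g]$.

\begin{lemma}\label{cliff}
If $U$ and $V$ have weights $u_i$ and $v_j$, then
\[ h^0(\Hom(U,V))\le\sum_{i,j}f(v_j-u_i),\qquad h^0(S(U))\le\sum_{i\le j}f(-u_i-u_j). \]
Terms with negative argument may be omitted from both sums.
\end{lemma}

\begin{proof}
A semistable bundle $G$ of slope $\sigma$ has no sections if $\sigma<0$, and always satisfies $h^0(G)\le f(\sigma)\rk G$. This is Clifford's theorem \cite[Theorem 2.1]{BGN} for $0\le\sigma\le2g-2$, and Riemann--Roch for $\sigma>2g-2$. Now use the HN filtrations and the semistability of tensor products and symmetric powers of semistable bundles.
\end{proof}

\begin{lemma}\label{pair}
If $\alpha\le g$ and $c\ge0$, then $f(\alpha+c)+f(\alpha-c)\le\alpha+1+\max\{1,c,-\alpha\}$.
\end{lemma}

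\begin{proof}
Call the maximum $\nu$. The left side is even and convex in $c$, so we may replace $c$ by $\nu$. By convexity in $\alpha\in[-\nu,g]$, it remains to check the endpoints. We have $f(0)+f(-2\nu)=1$, and
$f(g+\nu)+f(g-\nu)\le f(g+1)+\nu-1+f(g-1)=g+1+\nu$.
\end{proof}

\subsection{Local structure}

\begin{definition}
A Lagrangian subbundle $E$ is \textsl{obstructed} if $h^1(S(E))\ne0$. We call it \textsl{free} if all its weights are less than $-g$.
\end{definition}

An obstructed $E$ has a weight $\ge1-g$. If $E$ is free, all HN slopes of $S(E)$ exceed $2g$. So $E$ is unobstructed, and even $h^1(S(E)(-2x))=0$ for all $x\in C$.

Part (a) below reflects the perfect obstruction theory of \cite{Si}. We give a direct proof, by a twisting argument like that of \cite{MO}.

\begin{prop}\label{local}
\begin{enumerate}
\item[(a)] Locally, $Q_\eps$ is cut out by $c$ equations in a smooth variety of dimension $\chi(\eps)+c$, for some $c$. Thus every component has dimension at least $\chi(\eps)$, and every open subscheme of dimension $\chi(\eps)$ is a local complete intersection.
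\item[(b)] If $\bE$ is unobstructed and $\bE/E$ has length at most one, then $Q_\eps$ is smooth of dimension $\chi(\eps)$ at $E$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Fix $E_0\in Q_\eps$ and a reduced divisor $D$ of large degree along which $E_0$ is saturated. For $x\in D$ choose a Lagrangian complement $\Lambda_x$ to $E_0|_x$. The sections of $W$ with value in $\Lambda_x$ at each $x\in D$ form an $L(-D)$-valued symplectic bundle $W'$. Near $E_0$, the map $E\mapsto E(-D)$ identifies $Q_\eps$ with the scheme of Lagrangian subsheaves of $W'$ whose fiber at each $x\in D$ is $\ker(W'|_x\to W|_x)$. This condition amounts to $N\deg D$ equations.

Put $E'=E_0(-D)$. Modulo torsion, $\Hom(E',W'/E')$ is $E_0^*\otimes\bE_0^\vee(D)$. So this sheaf and $\wedge^2E'^*\otimes L(-D)=\wedge^2E_0^*\otimes L(D)$ have no $H^1$. Near $E'$, the Lagrangian Quot scheme of $W'$ is therefore the zero scheme of a section of a vector bundle on a smooth Quot scheme. The dimension of the latter minus the rank of the bundle is $\chi(S(E_0)(D))=\chi(\eps)+N\deg D$.

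(b) For $E=\bE$ this is \cite[Proposition 2.4]{CCH}. Suppose the length is one. The tangent space is $H^0(\mathcal T)$, where $\mathcal T$ is the sheaf of maps $\varphi\colon E\to W/E$ with $\omega(\varphi(\cdot),\cdot)$ symmetric. This is an extension of the saturation $S'$ of $S(\bE)$ in $E^*\otimes\bE^\vee$ by the length $n$ sheaf $\Hom(E,\bE/E)$. By \cite[Lemma 3.8 (c)]{CCH}, the quotient $S'/S(\bE)$ has length one. So $h^0(\mathcal T)=n+1+\chi(\eps-1)=\chi(\eps)$, and (a) applies.
\end{proof}

The subsheaves of colength $j$ in a bundle of rank $n$ form a variety of dimension $nj$. Hence, for $\eps'\le\eps$ and $Y\subset Q^\circ_{\eps'}$ locally closed,
\begin{equation}\label{strata}
\dim\{E\in Q_\eps:\bE\in Y\}=\dim Y+n(\eps-\eps').
\end{equation}

\section{Dimension estimates}\label{estimates}

In this section $\eps$ is arbitrary, and $Y\subset Q^\circ_\eps$ is an irreducible locally closed subset with no free member. For $E\in Y$ put
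\[ A=E^{\ge-g},\qquad W'=A^\perp/A,\qquad r=\rk A\ge1,\qquad q=n-r . \]
After shrinking $Y$, the HN filtrations of $E$ and $W'$ vary in families, and the subbundles $A$ form an irreducible variety $\cA$. Let $-\alpha_1\ge\dots\ge-\alpha_r$ be the weights of $A$, and let $\pm c_j$ be those of $W'$, where $c_1\ge\dots\ge c_q\ge0$. Since $A^{\ge c}\subset W^{\ge c}$ for all $c$, we have
\[ -\mu\le-\mu_i\le\alpha_i\le g . \]
Put $a=\sum\alpha_i$ and $h=\eps-a=-\ndeg(E/A)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $h\ge\sum_j\max\{c_j,g\}$.
\item[(b)] $\dim Y\le\dim\cA+(q+1)h-N_q(g-1)$.
\item[(c)] At a point $B$, the scheme of isotropic subbundles of $W$ has dimension at most $h^0(S(B))+h^0(\Hom(B,B^\perp/B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider $0\to E/A\to W'\to(E/A)^\vee\to0$ and the additive function $\ndeg-g\rk$. The weights of $(E/A)^\vee$ exceed $g$. So this function is at most $0$ on subsheaves of $E/A$, and at most $h-gq$ on subsheaves of $(E/A)^\vee$. Its value on $(W')^{>g}$ is $\sum(c_j-g)^+$, which is thus at most $h-gq$.

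(b) For fixed $A$, the Lagrangian subbundle $E/A\subset W'$ is free, so it moves in a family of the expected dimension.

(c) Along the section defined by $B$, the vertical tangent bundle of the isotropic Grassmannian bundle is an extension of $S(B)$ by $\Hom(B,B^\perp/B)$.
\end{proof}

\subsection{An estimate for low degrees}
By (\ref{strata}), the next bound controls the nonsaturated locus.

\begin{prop}\label{low}
If the members of $Y$ are obstructed, then $\dim Y\le n\eps+\rho$.
\end{prop}

\begin{proof}
Put $\delta=\sum\mu_i$, which is the maximum of $\ndeg$ on subsheaves of $W$. Put $\hat\delta_p=\sum_{i\le p}\max\{1,\mu_i\}$ and $\hat\delta=\hat\delta_{n_+}\ge\delta$, so that $\rho=N_{n-n_+}+n\hat\delta$. Let $p\le n_+$ be the number of negative $\alpha_i$, and set
\[ r'=r-p,\quad a'=\sum_{i>p}\alpha_i,\quad d=-\sum_{i\le p}\alpha_i,\quad \hat d=\sum_{i\le p}\max\{1,-\alpha_i\},\quad c'=\sum_j\max\{1,c_j\}. \]
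Then $a=a'-d$, $0\le a'\le r'g$ and $d\le\hat d\le\hat\delta_p$. Also $c'\le h$ by Lemma \ref{basic} (a).

If $i\le p<j$ and $\alpha_i+\alpha_j\ge0$, then $f(\alpha_i+\alpha_j)\le\alpha_j+(1+\alpha_i)^+$. So Lemmas \ref{cliff} and \ref{pair} give
\begin{align}
h^0(S(A))&\le\tfrac{r'+1}2a'+N_{r'}+pa'+r'(\hat d-d),\label{SA}\\
h^0(\Hom(A,W'))&\le qa+qr'+q\hat d+rc'.\notag
\end{align}
Insert these in Lemma \ref{basic} (b), (c), and use $c'\le h$ and $N_{r'}+qr'+q\le N_{n-p}$. We obtain
\begin{gather*}
\dim Y-n\eps\le N_{n-p}+(n-p)\hat d+pd+R,\\
R:=(c'-q)-\tfrac{r'-1}2a'-N_q(g-1).
\end{gather*}
If no $c_j$ exceeds $1$, then $R\le0$, and the bound is at most $N_{n-p}+n\hat\delta_p\le\rho$.

Otherwise $q\ge1$. The inverse image of $(W')^{>1}$ in $A^\perp$ has $\ndeg\le\delta$, so $c'-q\le\delta+a-1$. Therefore
\[ R\le\delta-d+\tfrac{3-r'}2a'-g\le\delta-d, \]
and so
\begin{equation}\label{almost}
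\dim Y-n\eps\le N_{n-p}+(n-1)\hat\delta_p+\hat\delta .
\end{equation}
If $p\ge1$, we conclude from
$N_{n-p}-N_{n-n_+}\le(n-1)(n_+-p)\le(n-1)(\hat\delta-\hat\delta_p)$.

If $p=0$, the first of these two inequalities fails by at most $1$, so it suffices to improve (\ref{almost}) by $1$. As $E$ is obstructed, $\alpha_1\le g-1$, and hence $a\le rg-1$. Thus $\frac{3-r}2a\le g-1$ and $R\le\delta-1$, unless $r=2$ and $a=2g-1$. (Note that $a$ is an integer when $r=2$.) In that last case $R\le\delta-\frac12$, and the right side of (\ref{SA}) is not an integer and can be lowered by $\frac12$.
\end{proof}

\subsection{An estimate for high degrees}
Put
\[ \xi=\eps-n(g+\mu)+1 . \]
The tangent space to $\cA$ is too large to give the next bound when $W'$ is very unstable. We remedy this by enlarging $A$ in a canonical way.

\begin{prop}\label{high}
There is a real number $\kappa$ with $1\le\kappa\le r$ such that
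\[ \dim Y\le\chi(\eps)-\kappa\xi-\tfrac{r(r-1)}2 . \]
If $r=1$ and equality holds, then $\dim\cA=n(a+\mu)+n-1$ and $h^0(S(A))=a+\mu$.
\end{prop}

\begin{proof}
Let $B\supset A$ be the isotropic subbundle with $B/A=(W')^{>\mu}$. Put $m=\rk B/A$ and $k=q-m$. Then $W''=B^\perp/B$ has rank $2k$ and weights in $[-\mu,\mu]$. For $i\le r$ and $j\le m$ set $y_i=\alpha_i+\mu\in[0,g+\mu]$ and $z_j=c_j-\mu>0$. Define
\[ y=\sum y_i,\quad z=\sum z_j,\quad w=\sum_{j\le m}\bigl(z_j-(g-\mu)^+\bigr)^+\le z,\quad \theta=\min\Bigl\{\frac12,\frac g{g+\mu}\Bigr\}. \]
The weights $-\beta_i$ of $B$ satisfy $-\mu\le\beta_i\le g$, and $\sum(\beta_i+\mu)=y-z$. In particular $z\le y$.

\smallskip\noindent\textit{Step 1: the dimension of $\cA$.}
Considering the map $A\mapsto B$ and its fibers, we get
\begin{equation}\label{three}
\dim\cA\le h^0(S(B))+h^0(\Hom(B,W''))+h^0(\Hom(A,B/A)).
\end{equation}
We estimate the three terms by Lemma \ref{cliff}. On $[-2\mu,2g]$ we have $f(\sigma)\le\theta(\sigma+2\mu)$, since this holds at the endpoints. Hence
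\begin{equation}\label{t1}
h^0(S(B))\le\theta(r+m+1)(y-z)\le\bigl(\tfrac{r+1}2+\theta m\bigr)(y-z).
\end{equation}
Lemma \ref{pair} gives $h^0(\Hom(B,W''))\le k(y-z+r+m)$ and $h^0(\Hom(A,W''))\le k(y+r)$. There is no nonzero map $B/A\to W''$, so the second bound also applies to $B$. Thus
\begin{equation}\label{t2}
h^0(\Hom(B,W''))\le k(y+r)-k(z-m)^+ .
\end{equation}
Next, we have
\[ f(y_i+z_j)\le1+(1-\theta)y_i+\tfrac12z_j+\tfrac12\bigl(z_j-(g-\mu)^+\bigr)^+ . \]
For $\mu\le g$ this holds because $f(\sigma)=\frac\sigma2+1+\frac12(\sigma-2g)^+$ for $\sigma\ge0$. For $\mu\ge g$ it follows from $f(y_i+z_j)\le f(y_i)+z_j$ and convexity, since $f(0)=1$ and $f(g+\mu)=\mu+1$. So the last term of (\ref{three}) is at most $rm+(1-\theta)my+\frac r2(z+w)$. Adding up,
\begin{equation}\label{dimA}
\dim\cA\le\bigl(q+\tfrac{r+1}2\bigr)y+qr+\Bigl[\tfrac{rw-z}2-\theta mz-k(z-m)^+\Bigr].
\end{equation}
Put $m'=2\theta m$. Since $2\theta\mu\ge\min\{\mu,g\}\ge1$, we have $m\le m'\mu$. As $w\le z$, the bracket is at most $\Psi/2$, where
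\[ \Psi=(r-1-m')w-k(w-m'\mu)^+ . \]
By Lemma \ref{basic} (b),
\[ \dim Y-\chi(\eps)\le\dim\cA-(q+1)a-r\eps+(N_r+rq)(g-1). \]
Put $u=rg-a\ge0$. Substituting (\ref{dimA}) and $y=a+r\mu$, we find
\begin{equation}\label{excess}
\dim Y-\chi(\eps)\le-r\xi-\tfrac{r-1}2\bigl(u+r(\mu+1)\bigr)+\tfrac12\Psi .
\end{equation}

\noindent\textit{Step 2: the error term.}
Lemma \ref{basic} (a) gives
\[ w+m(\mu-g)^+=\sum_{j\le m}(c_j-g)^+\le h-qg=\xi-1+u+n\mu . \]
Since $m\min\{\mu,g\}\le m'\mu$, it follows that $w\le\xi+u+(r+k+m')\mu$. Let $\sigma=(r-1-k-m')^+$. We claim that
\[ \Psi\le r(r-1)\mu+\sigma(\xi+u). \]
If $\sigma=0$, then $\Psi$ is nonincreasing in $w$ for $w\ge m'\mu$. So $\Psi\le(r-1-m')^+m'\mu\le r(r-1)\mu$. If $\sigma>0$, then $\Psi\le\sigma w+km'\mu$, and the claim follows from
\[ \sigma(r+k+m')+km'=r(r-1)-(k+m')(k+m'+1)+km'\le r(r-1). \]
As $0\le\sigma\le r-1$, inequality (\ref{excess}) now gives the proposition with $\kappa=r-\sigma/2$.

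Suppose $r=1$ and equality holds. Then $\dim\cA\ge ny+n-1$ by Lemma \ref{basic} (b). The bracket in (\ref{dimA}) is at most $-\theta mz$, so $m=0$ and $B=A$. Then (\ref{three}), (\ref{t1}) and (\ref{t2}) must all be equalities, which is the last assertion.
\end{proof}

Together with Proposition \ref{local}, this yields the following.

\begin{cor}\label{dims}
For all $\eps$ we have $\dim Q^\circ_\eps\le\chi(\eps)+n(-\xi)^+$. If $\xi\ge0$ and $Q^\circ_\eps$ is nonempty, then it is a local complete intersection of pure dimension $\chi(\eps)$, and the non-free locus has codimension at least $\xi$. \qed
\end{cor}

\subsection{The case of equality}

\begin{definition}
We call $W$ \textsl{exceptional} if $\mu_1\notin(0,1)$ and $W$ has a Lagrangian subbundle $M^{\oplus n}$, where $M$ is a line bundle of weight $\mu_1$.
\end{definition}

We use the equality case of Clifford's theorem \cite[Proposition 2]{Re}. It says that a semistable bundle $G$ of slope in $[0,2g-2]$ with $h^0(G)=\frac12\deg G+\rk G$ is a direct sum of copies of one line bundle, which is $\cO_C$, $K_C$ or a power of the hyperelliptic bundle. (For $g=1$ only the elementary case of slope zero occurs.)

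\begin{lemma}\label{equality}
If $\xi=1$ and the obstructed locus has codimension one in $Q^\circ_\eps$, then $W$ is exceptional.
\end{lemma}

\begin{proof}
Take an obstructed family $Y$ of codimension one. Then $r=1$ and $a\le g-1$, and equality holds in Proposition \ref{high}.

If $a=-\mu$, then $\mu=\mu_1$, and $A$ is a Jordan--H\"older factor of $W^{\ge\mu}$. If $a>-\mu$, the line bundle $S(A)$ of degree $2a\le2g-2$ has $h^0=a+\mu>0$. Then $a\ge0$, $\mu=1$, and $S(A)$ attains the Clifford bound. In both cases $A$ has finitely many possible isomorphism classes. So for general $A\in\cA$,
\[ h^0(\Hom(A,W))\ge\dim\cA+1=n(a+\mu+1). \]

In the first case, the isotropic semistable bundle $W^{\ge\mu}$ contains $A^{\oplus n}$, and so equals it.

In the second case, $A^{-1}\otimes W$ has HN slopes $a\pm\mu_i\in[-1,g]$ and at least $n(a+2)$ independent sections. By Lemma \ref{cliff}, each of its HN quotients $G$ must satisfy $h^0(G)=\frac12\deg G+\rk G$. This forces the slope of $G$ into $[0,2g-2]$. So $G$ is a sum of copies of one line bundle of even degree. As all the $a\pm\mu_i$ are even, the $\mu_i$ are all $1$ or all $0$. If they are $1$, then $W^{>0}\cong M^{\oplus n}$ is Lagrangian. If they are $0$, then $W\cong M^{\oplus2n}$ with $M^2\cong L$ and $\omega$ constant, and any constant Lagrangian subbundle will do.
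\end{proof}

\section{Symplectic extensions}\label{extensions}

\subsection{Principal parts}
We recall the following from \cite[Lemma 3.1, Proposition 3.2 and Lemma 3.4]{CCH}. Let $F$ be a bundle of rank $n$. A principal part $p$ with values in $L^{-1}\otimes\Sym^2F$ defines a symplectic extension $0\to F\to W_p\to F^\vee\to0$, of class $[p]\in H^1(L^{-1}\otimes\Sym^2F)$. The subsheaf $\ker p\subset F^\vee$ lifts to a Lagrangian subbundle of $W_p$. Every triple $(W,F,E)$, where $E,F\subset W$ are Lagrangian subbundles with $\rk(E\cap F)=0$, arises in this way. For fixed $W=W_{p_0}$, these $E$ are the graphs of the rational sections $\beta$ of $L^{-1}\otimes\Sym^2F$, and $p$ is $p_0$ minus the principal part of $\beta$.

Let $P_t(F)$ be the variety of principal parts with $t$ distinct simple poles and residues of rank one. It is smooth and irreducible of dimension $(n+1)t$. We say that $E$ is in \textsl{general position} with $F$ if $\det(E\to F^\vee)$ has only simple zeros. For $E\in Q^\circ_\eps$ this means that $p\in P_t(F)$, where $t=\eps-\ndeg F$.

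Given $F\subset W$, let $P_t(F)_W\subset P_t(F)$ be the locus where $[p]$ is the class of $W$. By the above, an affine bundle over $P_t(F)_W$ with fiber $H^0(L^{-1}\otimes\Sym^2F)$ maps bijectively onto the set of $E\in Q^\circ_\eps$ in general position with $F$. In particular, by Riemann--Roch,
\begin{equation}\label{Pdim}
\dim P_t(F)_W\le(n+1)t-h^1(L^{-1}\otimes\Sym^2F)+\dim Q^\circ_\eps-\chi(\eps).
\end{equation}

\begin{lemma}\label{transv}
Fix a Lagrangian subbundle $F\subset W$. A general member $E$ of any component of the free locus in $Q^\circ_\eps$ is in general position with $F$, and $\det(E\to F^\vee)$ has no zero in a prescribed finite subset of $C$.
\end{lemma}

\begin{proof}
For $x\in C$, let $J_x$ be the smooth variety of sections of the bundle $\LG(W)$ over the subscheme $2x$. The restriction map from the free locus to $J_x$ is smooth, because $h^1(S(E)(-2x))=0$. The determinant cuts out a reduced divisor in $\LG(W|_x)$. Hence its vanishing at $x$ is a condition of codimension one in $J_x$, and its vanishing on $2x$ is a condition of codimension two. Letting $x$ vary gives the lemma.
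\end{proof}

\subsection{A connected compactification}
The Pl\"ucker map $E\mapsto\det E$ embeds $Q^\circ_\eps$ in the Quot scheme of invertible subsheaves of $\wedge^nW$. The boundary in this Quot scheme is smaller than the boundary in $Q_\eps$ when $n\ge2$.

\begin{prop}\label{conn}
For $\eps>ng$, this Quot scheme has a nonempty closed subset $Z$ of pure dimension $\chi(\eps)$ such that:
\begin{enumerate}
\item[(a)] $Z$ contains $\det E$ for every free $E\in Q_\eps^\circ$;
\item[(b)] every point of $Z$ has the form $(\det E')(-D)$, with $D$ effective and $E'\in Q^\circ_{\eps-\deg D}$;
\item[(c)] $Z\setminus\Sigma$ is connected for every closed $\Sigma$ of dimension at most $\chi(\eps)-2$.
\end{enumerate}
\end{prop}

\begin{proof}
The stack $\cM$ of $L$-valued symplectic bundles of rank $2n$ is smooth. It is irreducible, since any two such bundles have Lagrangian subbundles of a common degree (Theorem \ref{old}), and symplectic extensions of fixed degree form an irreducible stack. Let $\cP$ be the stack of pairs $(V,E)$, where $V\in\cM$ and $E\subset V$ is a free Lagrangian subbundle with $\ndeg E=-\eps$. The map $\cP\to\cM$ is smooth of relative dimension $\chi=\chi(\eps)>0$. Taking $V=E\oplus E^\vee$ with $E$ semistable shows that $\cP$ is nonempty.

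We first show that a general fiber of $\cP\to\cM$ is irreducible. By Lemma \ref{transv}, the triples $(V,F,E)$ in general position are dense in $\cP\times_\cM\cP$. They form the image of an open substack of the irreducible stack of pairs $(F,p)$ with $p\in P_{2\eps}(F)$. So $\cP\times_\cM\cP$ is irreducible. Now choose a variety $U$, smooth over $\cM$, such that $\cP_U$ is a disjoint union of schemes $P_i$ with nonempty irreducible fibers over $U$. If there were two of them, then $P_1\times_UP_1$ and $P_1\times_UP_2$ would have nonempty open images in $\cP\times_\cM\cP$. These images would be disjoint, since $E$ and $F$ lie in the same component of the free locus on the first and in different components on the second. This is impossible.

Choose a family of symplectic bundles $W_s$ over a smooth connected affine curve $T\ni0$, with $W_0=W$, such that the fibers of $\cP_T$ over $T\setminus\{0\}$ are nonempty and irreducible. Then $\cP_T$ is irreducible. Let $\cZ\subset\pp^b\times T$ be its closure in the relative Quot scheme of the bundles $\wedge^nW_s$. The general fiber of $\cZ$ is irreducible. The fiber $Z=\cZ_0$ is nonempty of pure dimension $\chi$ and satisfies (a). The Pl\"ucker equations of the Lagrangian Grassmannian are closed conditions, whence (b).

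For (c) we follow a classical argument. Take a general linear subspace $\Pi\subset\pp^b$ of codimension $\chi-1$. It misses $\Sigma$ and meets every component of $Z$ in a curve. Each component of $\cZ\cap(\Pi\times T)$ has dimension at least two, so none lies over $0$. For general $s$, the set $\cZ_s\cap\Pi$ is connected, as it is a linear section of an irreducible projective variety of dimension greater than $\operatorname{codim}\Pi$ \cite[Theorem 3.3.3]{La}. By Zariski's connectedness theorem, $Z\cap\Pi$ is connected. Hence so is $Z\setminus\Sigma$.
\end{proof}

\section{Irreducibility of Lagrangian Quot schemes}

Recall that $W$ is any $L$-valued symplectic bundle of rank $2n$ over a curve of genus $g\ge1$, and that $\mu$ and $\rho$ are defined in (\ref{rho}).

\begin{theorem}\label{main}
Suppose that $e+\frac{n\ell}2>\frac{n(n+1)}2(g-1)+\rho$. Then $\LQ$ is an integral local complete intersection of dimension $(n+1)e+\frac{n(n+1)}2(\ell-g+1)$. Its general member is a subbundle, which is stable if $g\ge2$. If the inequality also holds for $e-1$, then $\LQ$ is normal.
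\end{theorem}

\begin{theorem}\label{sat}
Suppose that $n\ge2$ and $e+\frac{n\ell}2\ge n(g+\mu)$. Then $\LQ^\circ$ is a nonempty integral local complete intersection of the expected dimension. It is normal if the inequality is strict.
\end{theorem}

One case of Theorem \ref{sat} requires a separate argument, which we defer to \S\ref{borderline}.

\begin{prop}\label{exc}
If $n\ge2$, $W$ is exceptional and $\eps=n(g+\mu)$, then $Q_\eps^\circ$ has at most one irreducible component.
\end{prop}

\subsection{Proof of Theorem \ref{sat}}
Here $\xi\ge1$. Take $Z$ as in Proposition \ref{conn}. By Corollary \ref{dims}, free subbundles are dense in $Q^\circ_\eps$, so $Q^\circ_\eps$ is an open subset of $Z$. By the same corollary, the points $(\det E')(-D)$ with $\deg D=j\ge1$ form a set of dimension at most
\[ \chi(\eps-j)+n(j-1)+j=\chi(\eps)-n\le\chi(\eps)-2 . \]
Thus $Q^\circ_\eps$ is nonempty. It is a generically smooth local complete intersection of dimension $\chi(\eps)$, and so is reduced.

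If the obstructed locus has codimension at least two, then $Q^\circ_\eps$ is normal by Serre's criterion and connected by Proposition \ref{conn} (c), hence irreducible. By Corollary \ref{dims} and Lemma \ref{equality}, this covers all cases except that in which $\xi=1$ and $W$ is exceptional. There we apply Proposition \ref{exc}. \qed

\subsection{Proof of Theorem \ref{main}}
The hypothesis says that $n\eps+\rho<\chi(\eps)$. As in \cite[\S6]{PR}, we stratify $Q_\eps$ by the length $j$ of $\bE/E$. By (\ref{strata}) and Proposition \ref{low}, the locus where $\bE$ is obstructed has dimension at most $n\eps+\rho$. The rest of the $j$th stratum has dimension at most $\chi(\eps)-j$. By Proposition \ref{local}, unobstructed subbundles are therefore dense, and $Q_\eps$ is a reduced local complete intersection of dimension $\chi(\eps)$, if nonempty. If $n\eps+\rho<\chi(\eps)-1$, the same count and Proposition \ref{local} (b) show that $Q_\eps$ is smooth in codimension one, hence normal.

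\smallskip\noindent\textit{Irreducibility for $n\ge2$.}
From (\ref{rho}) we get $\rho\ge n\mu+N_{n-1}$. So
\begin{equation}\label{compare}
N(g-1)+\rho\ge n(g+\mu)+gN_{n-1}-n .
\end{equation}
We have $gN_{n-1}\ge n$ unless $(n,g)=(2,1)$. In that case $\eps>n(g+\mu)-1$, and both sides are integers. So always $\eps\ge n(g+\mu)$, and $Q_\eps$ is nonempty and irreducible by Theorem \ref{sat}.

\smallskip\noindent\textit{Irreducibility for $n=1$.}
Here $\rho=\mu$, and $2\eps$ and $2\mu$ are integers. So $\eps\ge g+\mu-\frac12$ and $\chi(\eps)\ge g+2\mu$. All members of $Q^\circ_\eps$ are free, so $Q_\eps=Z$ in Proposition \ref{conn}. It suffices to show that the singular locus has codimension at least two.

Since $Q_\eps$ is an ordinary Quot scheme, a singular point $E=\bE(-D)$ with $\bE\in Q^\circ_{\eps'}$ has $h^1(S(\bE)(D))\ne0$. Then $-\mu\le\eps'\le g-1$, so $h^0(S(\bE))\le\eps'+\mu$. Also, $D$ is contained in a member of $|K_C\otimes S(\bE)^{-1}|$. Such points form a set of dimension at most
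\[ h^0(S(\bE))+h^1(S(\bE))-1=2h^0(S(\bE))-2\eps'+g-2\le g+2\mu-2 , \]
as required.

\smallskip\noindent\textit{Stability.}
Let $g\ge2$. By irreducibility, it is enough to find one stable member of $Q_\eps$. Choose pairwise non-isomorphic line bundles $M_1,\dots,M_n$ of a common weight in $[-g,1-g)$. By Riemann--Roch, each $M_i$ maps nontrivially to any $L$-valued symplectic bundle. Saturate $M_1$ in $W$ to a line subbundle $A$, pass to $A^\perp/A$, and repeat. This produces a Lagrangian subbundle $F$ with a filtration whose associated graded bundle contains $\bigoplus M_i$.

By a theorem of Mercat (\cite[Th\'eor\`eme A.5]{Me}, in the form of \cite[Proposition 2.9 (ii)]{LN}), a direct sum of pairwise non-isomorphic line bundles of equal degree has stable subsheaves of every positive finite colength. As $\eps>ng$, the graded bundle has a stable subsheaf of rank $n$ and degree $-e$. There is a family over $\Aff^1$ with the graded bundle at $0$ and $F$ elsewhere, and its relative Quot scheme of torsion quotients is smooth over $\Aff^1$. So $F$ also has a stable subsheaf of rank $n$ and degree $-e$, which is a point of $Q_\eps$. \qed

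\subsection{Optimality}

\begin{prop}\label{sharp}
\begin{enumerate}
\item[(a)] Suppose that no $\mu_i$ lies in $(0,1)$, and that $W^{\ge0}/W^{>0}$ is zero or a sum of copies of one line bundle. For $\eps=N(g-1)+\rho$, the nonsaturated locus of $Q_\eps$ has dimension at least $\chi(\eps)$. Hence Theorem \ref{main} gives the least $e(W)$ for which Theorem \ref{old} holds. If $n\ge2$ and $(n,g)\ne(2,1)$, this $Q_\eps$ is reducible.
\item[(b)] Let $n\ge2$ and $W=(M\oplus M^\vee)^{\oplus n}$, where $M$ is a line bundle which has weight at least $1$ or satisfies $M^2\cong L$. For $\eps=n(g+\mu)-1$, the scheme $Q^\circ_\eps$ has a generically nonreduced component.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $\delta=\sum\mu_i$. The constant Lagrangian subbundles of $W^{\ge0}/W^{>0}$ give a family of dimension $N_{n-n_+}$ in $Q^\circ_{-\delta}$. Since $\delta\in\frac{n\ell}2+\mathbb Z$, the number $\eps+\delta=N(g-1)+N_{n-n_+}+(n+1)\delta$ is a positive integer. By (\ref{strata}) we obtain a nonsaturated family in $Q_\eps$ of dimension $n\eps+\rho=\chi(\eps)$. For the last assertion, (\ref{compare}) and Theorem \ref{sat} show that the closure of $Q^\circ_\eps$ is a component of dimension $\chi(\eps)$, which cannot contain this family.

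(b) The subbundles $A\cong M$ of $W$ form a projective space of dimension $n(\mu-\mu_1)+n-1$. By Theorem \ref{sat}, or Theorem \ref{main} if $n=2$, each $A^\perp/A\cong(M\oplus M^\vee)^{\oplus(n-1)}$ has free Lagrangian subbundles with $\ndeg=-\eps-\mu_1$. They form a family of dimension $n(\eps+\mu_1)-N_{n-1}(g-1)$. Their inverse images $E\in Q^\circ_\eps$ determine $A=E^{\ge0}$, and the two dimensions add up to $\chi(\eps)$. By Corollary \ref{dims}, these $E$ are dense in a component of dimension $\chi(\eps)$. The tangent space $H^0(S(E))$ is larger at each of them, because $h^1(S(E))\ge h^1(S(A))>0$.
\end{proof}

For the trivial bundle of rank two, the family in (a) appears in \cite[Example 2.12]{Po}.

\subsection{Proof of Proposition \ref{exc}}\label{borderline}
We first study a model over the affine line, and then degenerate to it. Let $\mathbb S$ be the space of symmetric $n\times n$ matrices, and $\mathbb S_1$ the $n$-dimensional cone of matrices of rank at most one.

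\subsubsection{Principal parts on the affine line}
Fix $\gamma\ge0$ and $t=n(\gamma+1)$. Let $V$ be the scheme of tuples $(\tau_i,u_i)_{i=1}^t$, with distinct $\tau_i\in\Aff^1$ and $u_i\in\mathbb S_1$, such that
\begin{equation}\label{vdm}
\sum_i\tau_i^ju_i=0\qquad(0\le j<\gamma).
\end{equation}
Equivalently, $\beta(\tau)=\sum u_i/(\tau-\tau_i)$ vanishes to order at least $\gamma+1$ at infinity. Let $V^*\subset V$ be the open set where $\det\beta\not\equiv0$. Note that $(n+1)t-\gamma N=N(\gamma+2)$.

\begin{lemma}\label{model}
\begin{enumerate}
\item[(a)] $V^*$ has pure dimension $N(\gamma+2)$, and the symmetric group $\mathfrak S_t$ permutes its components transitively.
\item[(b)] On $V^*$, all $u_i$ are nonzero and the $\gamma N$ equations (\ref{vdm}) have independent differentials.
\item[(c)] $\dim(V\setminus V^*)<N(\gamma+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the residues have rank at most one, every minor of $\beta$ has at most simple poles. On $V^*$, the function $\det\beta$ vanishes to order at least $t$ at infinity. So it is a constant multiple of $\prod(\tau-\tau_i)^{-1}$, and no $u_i$ is zero. By Cramer's rule, $\beta^{-1}$ is a symmetric matrix of polynomials of degree at most $\gamma+1$. Conversely, if the determinant of such a matrix has $t$ distinct roots, then its inverse defines a point of $V^*/\mathfrak S_t$. These matrices form a nonempty open set in a vector space of dimension $N(\gamma+2)$. This proves (a).

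Now take any point of $V$. Let $B\subset\cO_{\pp^1}^{\oplus n}$ be the subbundle generically spanned by the columns of $\beta$. Say it has rank $k$ and degree $-b$, and let $t'$ be the number of nonzero $u_i$. Then $\beta$ is a generically nondegenerate rational section of $G=(\Sym^2B)(-\gamma-1)$, regular at infinity. Its determinant as a tensor on $B$ has at most $t'$ poles, all simple. So $2b+k(\gamma+1)\le t$, that is,
\begin{equation}\label{bbound}
2b\le(n-k)(\gamma+1).
\end{equation}
As $h^0(G)=0$, the section $\beta$ is determined by its principal part. This lies in the smooth $(k+1)t'$-dimensional variety of $G$-valued principal parts with $t'$ simple poles and rank one residues, and its class in $H^1(G)$ is zero.

We claim that the class map is a submersion at this point. Suppose $\varphi\in H^0(K_{\pp^1}\otimes G^*)$ annihilates the image of its differential. Trivialize $B$ over $\Aff^1$ and write $u_i=v_iv_i^{\top}$. The Serre pairing with $\varphi$ is $\sum v_i^\top\varphi(\tau_i)v_i$. Varying $v_i$ and $\tau_i$ gives $\varphi(\tau_i)v_i=0$ and $v_i^\top\varphi'(\tau_i)v_i=0$. These relations show that $\beta\varphi\beta$ has no poles. It is thus a regular section of $K_{\pp^1}\otimes G$, and so is zero. Hence $\varphi=0$, proving the claim. The case $k=n$ gives (b).

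We have $h^1(G)=(k+1)b+\gamma N_k$, and the subbundles $B$ depend on $nb+k(n-k)$ parameters. Adding $t-t'$ parameters for the points with $u_i=0$, we see that the stratum of $V$ with invariants $k,b,t'$ has dimension at most
\[ (k+1)t+(r-1)b+kr-\gamma N_k,\qquad r=n-k . \]
For $r\ge1$, by (\ref{bbound}) this is at most $(n+1)t-\gamma N-N_r$, which proves (c).
\end{proof}

\subsubsection{Equations for an exceptional bundle}
Let $F=M^{\oplus n}\subset W$ be as in the definition of an exceptional bundle. Then $t=\eps-n\mu_1$ equals $n(\gamma+1)$, where $\gamma=g$ if $\mu_1=0$ and $\gamma=g-1$ otherwise. The space $U=H^0(K_C\otimes L\otimes M^{-2})$ has dimension $\gamma_0\le\gamma$, and $H^1(L^{-1}\otimes\Sym^2F)=\Hom(U,\mathbb S)$.

Choose a general point $x_0\in C$. Let $C'$ be an affine neighborhood on which $L\otimes M^{-2}$ is trivial, with an \'etale coordinate $z$ vanishing only at $x_0$. Then $U$ has a basis $h_j\,dz$ for $0\le j<\gamma_0$, where $h_j=z^j\tilde h_j$ with $\tilde h_j$ regular and $\tilde h_j(x_0)=1$. Let $\eta_j\in\mathbb S$ be the values of the extension class of $W$ on this basis.

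Let $B_s$ be the variety of ordered $s$-tuples of distinct points of $C'$. Define $X_s\subset B_s\times\pp(\cc\oplus\mathbb S^{\oplus s})$ to be the set of $(x_1,\dots,x_s;[u_0:u_1:\dots:u_s])$ with
\[ u_1,\dots,u_s\in\mathbb S_1,\qquad \sum_{i=1}^sh_j(x_i)u_i=u_0\eta_j\quad(0\le j<\gamma_0). \]
Each component of $X_s$ has dimension at least $d_s=(n+1)s-\gamma_0N$. The open subset where all of $u_0,\dots,u_s$ are nonzero, taken modulo $\mathfrak S_s$, is the part of $P_s(F)_W$ supported in $C'$. By Corollary \ref{dims} and Lemma \ref{transv}, the subbundles corresponding to this set for $s=t$ are dense in $Q^\circ_\eps$. So it suffices to prove that \emph{$\mathfrak S_t$ permutes the components of $X_t$ transitively}.

\begin{lemma}\label{dominant}
Every component of $X_t$ dominates $B_t$.
\end{lemma}

\begin{proof}
We first show that $\dim X_{t-1}\le d_{t-1}$. Consider the stratum where $u_0\ne0$ and exactly $s$ of the other $u_i$ are nonzero. The locus $P_s(F)_W$ corresponds to $Q^\circ_{\eps-t+s}$, for which $\xi=s+1-t$. By (\ref{Pdim}) and Corollary \ref{dims}, the stratum has dimension at most
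\[ (t-1-s)+d_s+n(t-1-s)=d_{t-1}. \]
The locus $u_0=0$ is bounded in the same way using the split bundle $F\oplus F^\vee$, which has the same weights as $W$.

Suppose that a component $X'$ of $X_t$ has image $B'\ne B_t$. Then one of the $t$ maps $B'\to B_{t-1}$ which forget a point is generically finite onto its image; say it forgets $x_t$. The fibers of $X'\to B'$ are projective of dimension at least $d_t-t\ge nt-\gamma N\ge n$. On $\mathbb S_1$, the condition $u_t=0$ is the vanishing of the $n$ diagonal entries. So $X'\cap\{u_t=0\}$ has a component which dominates $B'$ and has dimension at least $d_t-n$. This component maps generically finitely into $X_{t-1}$, contradicting $d_{t-1}=d_t-n-1$.
\end{proof}

\subsubsection{Letting the poles collide}
The surface
\[ \{(x,\tau,\lambda)\in C'\times\Aff^1\times\Aff^1:z(x)=\lambda\tau\} \]
is smooth over the $\lambda$-line. Its fiber is $C'$ for $\lambda\ne0$, and is the $\tau$-line for $\lambda=0$. Let $\cB$ be the smooth irreducible variety of ordered $t$-tuples of distinct points in a fiber. Define $\cX\subset\cB\times\pp(\cc\oplus\mathbb S^{\oplus t})$ by
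\[ u_1,\dots,u_t\in\mathbb S_1,\qquad \sum_{i=1}^t\tau_i^j\,\tilde h_j(x_i)\,u_i=\lambda^{\gamma_0-j}u_0\eta_j\quad(0\le j<\gamma_0). \]
Rescaling $u_0$ by $\lambda^{\gamma_0}$ identifies the part $\lambda\ne0$ with $X_t\times\cc^*$. For $\lambda=0$ we get the first $\gamma_0$ of the matrix equations (\ref{vdm}). Thus $V^*$ lies in the part of $\cX$ where $\lambda=0$ and $u_0=1$. By Lemma \ref{model} (b), the scheme $\cX$ is smooth along $V^*$.

Let $X'$ be a component of $X_t$. The closure $\cX'$ of $X'\times\cc^*$ is a component of $\cX$. By Lemma \ref{dominant} and properness, it surjects onto $\cB$, with all fibers of dimension at least $nt-\gamma_0N$. Set $\lambda=0$ and impose the remaining $(\gamma-\gamma_0)N$ linear equations (\ref{vdm}). Every fiber keeps dimension at least $nt-\gamma N\ge0$. So we obtain a closed subset of $\cX'$ of dimension at least $N(\gamma+2)$.

The part of this subset with $u_0\ne0$ lies in $V$. The part with $u_0=0$ lies in the fiberwise projectivization of $V$, which has dimension less than $N(\gamma+2)$. By Lemma \ref{model} (a) and (c), it follows that $\cX'$ contains a component of $V^*$.

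The components of $V^*$ are conjugate under $\mathfrak S_t$, and by smoothness each lies on only one component of $\cX$. Hence any two components of $X_t$ are conjugate under $\mathfrak S_t$. This proves Proposition \ref{exc}. \qed

\end{document}
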